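\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\g{\mathbf g}\def\h{\mathbf h}\def\x{\mathbf x}
\def\y{\mathbf y}\def\z{\mathbf z}\def\X{\mathbf X}
\def\G{\mathcal G}\def\Hs{\mathcal H}\def\E{\mathbb E}
\def\C{\mathbb C}\def\R{\mathbb R}\def\ds{d_{\rm sum}}

\begin{document}
\title{Degrees of Freedom of the Broadcast Channel with Static and Dynamic
Users: Outer Bounds from the Kakeya Maximal Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a block-fading MISO broadcast channel in which static users have
coherence time $T'$ and receiver channel state information (CSIR), while
dynamic users have coherence time $T\le T'$ and no free CSIR. Without
transmitter CSI (CSIT), Fadel and Nosratinia placed the sum degrees of freedom
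between $1$ and $4/3$. We prove the outer bound $1+\gamma$, where $\gamma$ is
the average distance from a static block boundary to the nearest dynamic block
boundary, divided by $T'$. The bound is at most $5/4$ whenever $T'>T$, and is
achieved to within $2/T'$ whenever $T'\ge 3T/2$. For nested blocks
($\gamma=0$) we obtain the exact degrees of freedom region for any number of
users, both without CSIT and with perfect CSIT for the static users. The outer
bounds use a new entropy inequality for fading blocks. We derive it from the
Kakeya maximal inequality, which follows in all dimensions from a 2026
manuscript of OpenAI. Conversely, we show that the nested case of the outer
bound implies a complex Kakeya theorem in every dimension.
\end{abstract}

\begin{IEEEkeywords}
Blind interference alignment, Broadcast channel, Coherence diversity, Degrees
of freedom, Kakeya maximal function, Product superposition.
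\end{IEEEkeywords}

\section{Introduction}

A transmitter that knows only when each link fades can still exploit the
differences between links. Product superposition~\cite{LN} serves a slowly
fading user on the pilots of a quickly fading one. Blind interference
alignment~\cite{Jafar} uses the instants at which one link changes while
another stays fixed. This paper asks how much any scheme can gain from such
timing information.

Our starting point is the work of Fadel and Nosratinia~\cite{FN17}. Without
CSIT, their achievable region has sum degrees of freedom $1$. Their outer bound
is $4/3$ for every timing except identical
blocks~\cite[Theorems 2 and 3]{FN17}. With perfect CSIT for the static users
only, their bounds also differ by an amount that does not vanish as the
coherence times grow~\cite[Theorems 10 and 11]{FN17}.

The related literature falls into three groups. The first concerns aligned
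blocks. Statistically equivalent users are served optimally by time
sharing~\cite{Huang,Vaze}. For nested blocks with no CSI at any node,
\cite[Theorem 3]{FN16} states the sum bound $1-1/T'$, on the basis of a lemma
that lengthening the coherence times cannot shrink the region. This is the
closest earlier statement to our nested result without CSIT. It does not cover
static CSIR, CSIT, or unaligned blocks, and we do not use it (see
Remark~\ref{rem:old}).

The second group concerns unaligned blocks. Jafar~\cite{Jafar} achieved $4/3$
with CSIR at both users, and Zhou and Zhang~\cite{ZZ} studied the offsets that
allow this when $T=T'$. Blind alignment was combined with product superposition
in~\cite{FN16}. We know of no earlier outer bound that varies with the size of
the offset.

The third group concerns hybrid CSIT. Davoodi and Jafar~\cite{DJ} used aligned
image sets to show that perfect CSIT for only one of two users leaves one
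degree of freedom. Their argument and its refinement~\cite{DJ2} assume that the
unknown coefficients have a bounded joint density across time. That assumption
fails as soon as $T\ge2$.

We show that for $T\ge2$ the problem is one of Kakeya type. A transmitted block
defines a line, the static user sees its direction, and the dynamic user sees a
random point on it. The converse must exclude families of lines that have many
directions but occupy little volume. Katz and Tao~\cite{KT} proved partial
results of this kind, and Wang and Zahl~\cite{WZ} settled the Kakeya set
conjecture in $\R^3$. The Kakeya maximal inequality in all dimensions follows
from the local smoothing theorem of OpenAI~\cite{OAI,XW}.

Our results are as follows. Without CSIT, the sum degrees of freedom are at
most $1+\gamma$, with $\gamma$ defined in~\eqref{eq:gamma}
(Theorem~\ref{th:outer}). This gives the exact region for nested blocks. For
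unaligned blocks we give nearly matching schemes (Theorem~\ref{th:inner}). In
particular, for $T'\ge3T-1$,
\[
1+\frac{T-2}{T-1}\,\gamma\;\le\;\ds\;\le\;1+\gamma .
\]
With perfect CSIT for the static users, we find the exact region for nested
blocks and any number of users (Theorem~\ref{th:hybrid}). Finally, any proof of
the nested outer bound also proves a complex Kakeya theorem
(Theorem~\ref{th:nec}).

Theorems~\ref{th:outer} and~\ref{th:hybrid} rely on the recent
manuscript~\cite{OAI}, which we cite and do not reprove. It enters only through
inequality~\eqref{eq:kak}. Theorems~\ref{th:block}, \ref{th:inner}
and~\ref{th:nec} do not depend on it.

\section{System Model}

A transmitter with $N_t\ge m'+m$ antennas serves $m'\ge1$ static and $m\ge1$
dynamic single-antenna users, who receive
\begin{equation}\label{eq:model}
y'_j(t)=\g_j^\dagger(t)\x(t)+z'_j(t),\qquad
y_i(t)=\h_i^\dagger(t)\x(t)+z_i(t).
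\end{equation}
The noises are i.i.d.\ $\mathcal{CN}(0,1)$, and a code of length $n$ satisfies
$\sum_t\E\|\x(t)\|^2\le n\rho$. Let $2\le T\le T'$ and $\Delta$ be integers.
The vectors $\h_i$ are constant on the \emph{dynamic blocks} $[bT,(b+1)T)$. The
vectors $\g_j$ are constant on the \emph{static blocks}
$[\beta_k,\beta_{k+1})$, where $\beta_k=\Delta+kT'$. All channel vectors are
$\mathcal{CN}(0,\mathbf I)$, independently across users and blocks.

Write $\G$ for all static channel vectors and $\Hs$ for all dynamic ones. At
decoding time the static users know $(\G,\Hs)$ and the dynamic users know $\G$.
Our schemes without CSIT only need each static user to know its own channel.
The transmitter never learns $\Hs$. With \emph{no CSIT} it does not learn $\G$
either. With \emph{hybrid CSIT} it learns each $\g_j(t)$ at time $t$.

The messages $M'_j$ and $M_i$ are private and independent, with rates $R'_j$
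and $R_i$. The degrees of freedom $d'_j$ and $d_i$ are the limits of these
rates divided by $\log\rho$, and $\ds$ is the corresponding quantity for the
sum capacity. Our outer bounds hold for the upper limit and our inner bounds
for the lower limit. Logarithms are natural. The letter $C$ denotes constants
that do not depend on $\rho$, $n$ or the code.

Let $s_k\le T/2$ be the distance from $\beta_k$ to the nearest multiple of $T$.
If $s_k>0$, then $\beta_k$ splits a dynamic block into two parts, the shorter
of length $s_k$. No dynamic block is split twice, because $T\le T'$. The
sequence $s_k$ is periodic, and we define
\begin{equation}\label{eq:gamma}
\gamma=\lim_{K\to\infty}\frac1{KT'}\sum_{k=1}^K s_k\;\le\;\frac{T}{2T'} .
\end{equation}
Thus $\gamma=0$ exactly when $T$ divides both $T'$ and $\Delta$. We then call
the blocks \emph{nested}.

\begin{lemma}\label{lem:quarter}
If $T'>T$, then $\gamma\le1/4$.
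\end{lemma}
\begin{IEEEproof}
Let $q=T/\gcd(T,T')$, so that $T'\ge T(1+1/q)$. Modulo $1$, the numbers
$\beta_k/T$ cycle through $q$ equally spaced points. We have
\[
\operatorname{dist}(x,\mathbb Z)=\frac14-\frac2{\pi^2}
\sum_{l\ge1\text{ odd}}\frac{\cos2\pi lx}{l^2}.
\]
Averaging over those points removes the terms with $q\nmid l$, so the average
is at most $(1+q^{-2})/4$. Hence
$\gamma\le\frac14(1+q^{-2})/(1+q^{-1})\le\frac14$.
\end{IEEEproof}

\section{No CSIT}

Section~\ref{sec:tool} compares the entropies seen by a static and a dynamic
user. Section~\ref{sec:outer} deduces the outer bound, and
Section~\ref{sec:inner} gives the transmission schemes.

\subsection{An Entropy Inequality for Fading Blocks}\label{sec:tool}

A $\delta$-tube in $\R^\nu$ is the $\delta$-neighborhood of a unit segment. For
$F\ge0$ and a unit vector $\omega$, let $\mathcal K_\delta F(\omega)$ be the
supremum of the averages of $F$ over $\delta$-tubes parallel to $\omega$. We
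say that $\mathrm K(\nu,p)$ holds if, for every $\epsilon>0$,
\begin{equation}\label{eq:kak}
\int_{S^{\nu-1}}(\mathcal K_\delta F)^p\le
C_{\nu,p,\epsilon}\,\delta^{\,p-\nu-\epsilon}\int_{\R^\nu}F^p
\qquad\text{for all }F\ge0,\ 0<\delta<1.
\end{equation}
We use two known cases, each for every $\nu\ge2$.
\begin{itemize}
\item $\mathrm K(\nu,\nu)$ is the Kakeya maximal inequality. It follows from
the local smoothing theorem~\cite{OAI} through the classical implications from
local smoothing to Bochner--Riesz, restriction and Kakeya estimates;
see~\cite{Tao,XW,BFK}.
\item $\mathrm K(\nu,(4\nu+3)/7)$ follows from~\cite[Theorem 1.1]{KT} and
H\"older's inequality. It is used only in Remark~\ref{rem:KT}.
\end{itemize}

\begin{theorem}\label{th:block}
Suppose $\mathrm K(2T+1,p)$ holds with $1\le p\le2T+1$, and put
$\kappa=(2T+1-p)/2$. Let $\X\in\C^{N_t\times T}$ and $U$ be jointly
distributed, with $P=\E\|\X\|_F^2<\infty$. Let
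$\g\sim\mathcal{CN}(0,\mathbf I)$ be a function of $U$. Let
$\h\in\C^{N_t}$ and the row vector $\z\in\C^T$ be
$\mathcal{CN}(0,\mathbf I)$, independent of each other and of $(\X,U)$. Then
for every $\epsilon>0$,
\begin{equation}\label{eq:block}
h(\g^\dagger\X+\z\mid U)\le h(\h^\dagger\X+\z\mid U,\h)
+(\kappa+\epsilon)\log(1+P)+C,
\end{equation}
where $C$ depends only on $T,N_t,p,\epsilon$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:block}.
\end{IEEEproof}

\begin{remark}
The input may depend on $\g$. With $\kappa=0$, \eqref{eq:block} is a
block-fading counterpart of the aligned image sets bound~\cite{DJ}. A discrete
entropy inequality of similar shape, with finitely many slopes, is a form of
the arithmetic Kakeya conjecture~\cite{KT,GR}. That conjecture is not needed
here.
\end{remark}

We next pass from one block to a whole codeword. Let $M=(M_1,\dots,M_m)$, and
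let $Y'_j$ and $Y_i$ be the complete output sequences. By padding with zeros,
we may assume that the code occupies a whole number of dynamic blocks.

\begin{lemma}\label{lem:multi}
Let $p$ and $\kappa$ be as in Theorem~\ref{th:block}. For every $j$, every
$\epsilon>0$ and every code, even one whose input depends on all of $\G$,
\[
h(Y'_j\mid M,\G,\Hs)-h(Y_1\mid M,\G,\Hs)\le
\Big(n\big(\gamma+\tfrac\kappa T+\epsilon\big)+C\Big)\log(1+\rho)+Cn .
\]
\end{lemma}
\begin{IEEEproof}
Number the dynamic blocks $b=1,\dots,n/T$. In this proof $\X_b$ is the input on
block $b$, and $\y'_b$ is the output of static user $j$. The output and channel
of dynamic user $1$ are $\y_b$ and $\h_b$. Put $P_b=\E\|\X_b\|_F^2$ and
\[
U_b=(\y_1,\dots,\y_{b-1},\ \y'_{b+1},\dots,\y'_{n/T},\ M,\ \G,\
\Hs\setminus\h_b).
\]
The input does not depend on $\Hs$ or on the noise. Hence $\h_b$ and the noises
of block $b$ are independent of $(\X_b,U_b)$. We exchange $\y'_b$ for $\y_b$
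one block at a time, as in the Csisz\'ar sum identity~\cite{CK}. The left side
of the lemma then equals
\begin{equation}\label{eq:tele}
\sum_b\big[h(\y'_b\mid U_b)-h(\y_b\mid U_b,\h_b)\big].
\end{equation}

Let $\sigma_b$ be the length of the shorter part of block $b$, with
$\sigma_b=0$ if the block is not split. Let $\g$ be the channel of user $j$ on
the longer part, breaking ties arbitrarily. The virtual output
$\tilde\y_b=\g^\dagger\X_b+\z'_b$ agrees with $\y'_b$ on the longer part.

Given $U_b$ and the longer part, the remaining entries of $\tilde\y_b$ have
entropy at least $\sigma_b\log\pi e\ge0$, because they contain independent
noise. Each remaining entry of $\y'_b$ satisfies
\[
h(y'_j(t)\mid\G)\le
\E\log\Big(\pi e\big(1+\|\g_j(t)\|^2\,\E[\|\x(t)\|^2\mid\G]\big)\Big)
\le\log(1+P_b)+C,
\]
by $1+xy\le(1+x)(1+y)$ and Jensen's inequality. Therefore
\[
h(\y'_b\mid U_b)\le h(\tilde\y_b\mid U_b)+\sigma_b\log(1+P_b)+C.
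\]
By Theorem~\ref{th:block}, the $b$th term of~\eqref{eq:tele} is at most
$(\sigma_b+\kappa+\epsilon)\log(1+P_b)+C$. To finish, sum over $b$ using
\[
\log(1+P_b)\le\log(1+\rho)+\frac{P_b}{1+\rho},\qquad
\sum_bP_b\le n\rho,\qquad \sum_b\sigma_b\le\gamma n+C.
\]
\end{IEEEproof}

\subsection{Outer Bound on the Degrees of Freedom}\label{sec:outer}

\begin{theorem}\label{th:outer}
With no CSIT, the degrees of freedom of the channel~\eqref{eq:model} satisfy
\begin{equation}\label{eq:outer}
\sum_{j=1}^{m'}d'_j\le1,\qquad
\sum_{i=1}^md_i\le1-\frac1T,\qquad
\sum_{j=1}^{m'}d'_j+\sum_{i=1}^md_i\le1+\gamma .
\end{equation}
The last inequality also holds if the dynamic users have CSIR. For nested
blocks, the degrees of freedom region consists exactly of the nonnegative
tuples that satisfy~\eqref{eq:outer}.
\end{theorem}
\begin{IEEEproof}
The joint law of the messages, $\G$, and the output and channel of dynamic user
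$i$ does not depend on $i$. Dynamic user $1$ can therefore run all the dynamic
decoders and recover $M$ with vanishing error probability. With no CSIT, static
user $1$ can likewise recover all the static messages. The first two
inequalities thus follow from the single-user degrees of freedom, which are $1$
with CSIR and $1-1/T$ without it~\cite{ZT}.

For the third, Fano's inequality gives
\begin{align}
n\sum_iR_i&\le I(M;Y_1\mid\G,\Hs)+o(n)\nonumber\\
&\le n\log\big(\pi e(1+\rho)\big)-h(Y_1\mid M,\G,\Hs)+o(n),\label{eq:f1}\\
n\sum_jR'_j&\le I(M'_1,\dots,M'_{m'};Y'_1\mid M,\G,\Hs)+o(n)\nonumber\\
&\le h(Y'_1\mid M,\G,\Hs)-n\log\pi e+o(n).\label{eq:f2}
\end{align}
Both bounds condition on $\Hs$, so they remain valid with dynamic CSIR. Add
them and apply Lemma~\ref{lem:multi} with $p=2T+1$, so that $\kappa=0$. Letting
$n\to\infty$ gives
\[
\sum_jR'_j+\sum_iR_i\le(1+\gamma+\epsilon)\log(1+\rho)+C.
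\]
Divide by $\log\rho$, let $\rho\to\infty$, and then let $\epsilon\to0$.

By~\cite[Theorem 3]{FN17}, product superposition achieves every nonnegative
tuple with $\sum_id_i\le1-1/T$ and $\sum_jd'_j+\sum_id_i\le1$. This
is~\eqref{eq:outer} when $\gamma=0$.
\end{IEEEproof}

\begin{remark}
By Lemma~\ref{lem:quarter}, $\ds\le5/4$ whenever $T'>T$. The bound is strictly
below the value $4/3$ of~\cite[Theorem 2]{FN17} except when $T'=T$ and
$\gamma\ge1/3$.
\end{remark}

\subsection{Achievable Degrees of Freedom}\label{sec:inner}

\begin{theorem}\label{th:inner}
With no CSIT, the following hold for the channel~\eqref{eq:model}.
\begin{enumerate}
\item[(a)] If $T'\ge3T-1$, then $\ds\ge1+\frac{T-2}{T-1}\gamma$.
\item[(b)] If $T'\ge3T/2$, or if $T'=T$ and $\gamma\le1/3$, then
$\ds\ge1+\gamma-2/T'$. If the dynamic users also have CSIR, then
$\ds\ge1+\gamma$.
\end{enumerate}
\end{theorem}

The schemes serve one static and one dynamic user from two antennas. The next
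lemma reduces their analysis to counting symbols.

\begin{lemma}\label{lem:count}
Let $\theta'\in\C^{r'}$ and $\theta\in\C^r$ be independent and have bounded
densities. On a frame of $n$ slots send $c\sqrt\rho\,\X(\theta',\theta)$, where
$\X$ has finite second moment and $c$ normalizes the power. Suppose that
$\theta'$ is a rational function of the noiseless static output and $\theta$ is
a rational function of the noiseless dynamic output. The coefficients may
depend on the channels known to the user, and the denominators must be almost
surely nonzero. Then $(d',d)=(r',r)/(n+n_0)$ is achievable, where $n_0$ depends
only on $T$ and $T'$.
\end{lemma}
\begin{IEEEproof}
Let $\hat\theta$ be the rational function evaluated at the noisy output divided
by $c\sqrt\rho$. The function is almost surely differentiable at the noiseless
point, so $\sqrt\rho\,\|\hat\theta-\theta\|$ is bounded in probability.

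Let $\mathbb Q$ be the product of the marginal laws of $\theta$ and
$\hat\theta$. For any event $\mathcal E$, data processing for relative entropy
gives
\begin{equation}\label{eq:dp}
I(\theta;\hat\theta)\ge
\mathbb P(\mathcal E)\log\frac1{\mathbb Q(\mathcal E)}-\log2 .
\end{equation}
Take $\mathcal E=\{\|\hat\theta-\theta\|\le L\rho^{-1/2}\}$, for which
$\mathbb Q(\mathcal E)\le C(L^2/\rho)^r$. Letting $\rho\to\infty$ and then
$L\to\infty$ shows that $I(\theta;\hat\theta)\ge(r-o(1))\log\rho$. The same
argument applies to $\theta'$.

Repeat the frame with a period divisible by $T$ and $T'$, leaving at least $T'$
idle slots between frames. The frames then form a memoryless broadcast channel.
Independent random codebooks for $\theta'$ and $\theta$ achieve both mutual
informations.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:inner}]
Take a frame of $KT'+O(1)$ slots that contains the static blocks $0,\dots,K$.
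All symbols are i.i.d.\ $\mathcal{CN}(0,1)$. Every slot not assigned below
carries one static symbol from the first antenna. By Lemma~\ref{lem:count}, it
suffices to count the excess of symbols over slots and let $K\to\infty$.

Both schemes use the product superposition matrix~\cite{LN,FN17}
\begin{equation}\label{eq:E}
\mathbf E=\mathbf D\,[\,\mathbf I_2,\ \mathbf V\,]\in\C^{2\times s}.
\end{equation}
The diagonal matrix $\mathbf D$ holds two static symbols, and $\mathbf V$ holds
$2(s-2)$ dynamic symbols. The static user obtains $\mathbf D$ from
$\g^\dagger\mathbf E$. Two linearly independent combinations of the rows of
$\mathbf E$ form a matrix $[\mathbf A,\mathbf{AV}]$ with $\mathbf A$
invertible. They therefore reveal $\mathbf V$ even when the combining
coefficients are unknown.

\emph{Part (a).} A \emph{pair} consists of two slots of one dynamic block that
lie on opposite sides of a static boundary. Boundary $\beta_k$ supplies $s_k$
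disjoint pairs. A \emph{double block} consists of two complete dynamic blocks
inside one static block. Every static block contains one, because $T'\ge3T-1$,
and it is disjoint from all pairs.

A \emph{group} consists of $T-1$ pairs and one double block, used as follows.
\begin{enumerate}
\item On pair $l$, send $[\mathbf u_l,\ v_l\mathbf u_l]$. Here
$\mathbf u_l\in\C^2$ is for the static user and $v_l\in\C$ is for the dynamic
user.
\item On the double block, send $\mathbf E$ and then
$\alpha\,\mathbf E\operatorname{diag}(1,v_1,\dots,v_{T-1})$. Here $\mathbf E$
is~\eqref{eq:E} with $s=T$, and $\alpha$ is one more static symbol.
\end{enumerate}

The dynamic channel is constant on each pair, so the dynamic user finds $v_l$
as the ratio of its two outputs. It then removes the diagonal factor from the
double block. This leaves two almost surely independent combinations of the
rows of $\mathbf E$, which give $\mathbf V$.

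The static channel is constant on the double block. The entrywise ratios of the
two static outputs are $\alpha,\alpha v_1,\dots,\alpha v_{T-1}$, and the first
output gives $\mathbf D$. Once it knows $v_l$, the static user has two
observations of $\mathbf u_l$ through independent known channels, and it solves
for $\mathbf u_l$.

A group delivers $2T+1$ static and $3T-5$ dynamic symbols in $4T-2$ slots, an
excess of $T-2$. There are enough pairs for
$\lfloor\sum_{k=1}^Ks_k/(T-1)\rfloor$ groups. This number is at most $K$,
because $s_k\le T-1$, so there are also enough double blocks. Part (a) follows
from~\eqref{eq:gamma}.

\emph{Part (b).} We place the three-slot alignment of~\cite{Jafar} around each
boundary, with pilots reused as in~\cite{FN16}. For $s_k>0$, let $e_k$ be the
first multiple of $T$ after $\beta_k$, and put
\[
J_1=[\beta_k-s_k,\beta_k),\qquad J_2=[e_k-s_k,e_k),\qquad J_3=[e_k,e_k+s_k).
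\]
The intervals $J_1$ and $J_2$ share a dynamic block but not a static block.
Since $e_k+s_k\le\beta_k+T$, the intervals $J_2$ and $J_3$ share a static block
but not a dynamic block.

All three intervals lie in $[\beta_k-T/2,\beta_k+T)$, so different boundaries
use disjoint slots when $T'\ge3T/2$. If $T'=T$, all $s_k$ equal
$s=\gamma T$. Reversing time if necessary, which is harmless without CSIT, we
may assume $e_k=\beta_k+s$. The intervals then fill $[\beta_k-s,\beta_k+2s)$,
and these sets are disjoint when $\gamma\le1/3$.

For $s_k\ge2$, send $\mathbf U$, $\mathbf U+\mathbf E$ and $\mathbf E$ on
$J_1$, $J_2$ and $J_3$, respectively. Here $\mathbf U\in\C^{2\times s_k}$ holds
static symbols and $\mathbf E$ is~\eqref{eq:E} with $s=s_k$.

The static user subtracts its output on $J_3$ from its output on $J_2$.
Together with $J_1$ this gives $\mathbf U$, and $J_3$ gives $\mathbf D$. The
dynamic user subtracts its output on $J_1$ from its output on $J_2$. Together
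with $J_3$ this gives $\mathbf V$.

Thus $4s_k-2$ symbols occupy $3s_k$ slots. Boundaries with $s_k\le1$ are
skipped, so every boundary contributes an excess of at least $s_k-2$. With
dynamic CSIR, all entries of $\mathbf E$ can be dynamic symbols, for any
$s_k\ge1$, and the excess is $s_k$. Part (b) follows from~\eqref{eq:gamma}.
\end{IEEEproof}

\begin{remark}
For $T\ge3$ and $T'\ge3T-1$, the achievable region of~\cite[Theorem 3]{FN17} is
optimal if and only if the blocks are nested. The gap left by part (a) is
$\gamma/(T-1)\le1/T'$. For example, $T=15$, $T'=60$ and $\Delta=5$ give
$1.077\le\ds\le1.084$, in place of $1\le\ds\le4/3$. With CSIR at all users,
$\ds=1+\gamma$ exactly throughout the range of part (b).
\end{remark}

\section{Hybrid CSIT: Perfect CSIT for the Static Users Only}

\begin{theorem}\label{th:hybrid}
With hybrid CSIT, the degrees of freedom of the channel~\eqref{eq:model}
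satisfy
\begin{equation}\label{eq:hyb}
\sum_{i=1}^md_i\le1-\frac1T,\qquad
d'_j+\sum_{i=1}^md_i\le1+\gamma,\quad j=1,\dots,m'.
\end{equation}
These bounds hold even if the transmitter knows all of $\G$ in advance. For
nested blocks, the degrees of freedom region consists exactly of the
nonnegative tuples that satisfy~\eqref{eq:hyb}.
\end{theorem}
\begin{IEEEproof}
As before, dynamic user $1$ can decode $M$. For this user $\G$ is only
randomness shared with the transmitter, independent of its channel and noise.
It does not increase the single-user capacity, which gives the first bound.

Inequality~\eqref{eq:f1} still holds. For each $j$, Fano's inequality gives
\[
nR'_j\le h(Y'_j\mid M,\G,\Hs)-n\log\pi e+o(n).
\]
Add the two inequalities and apply Lemma~\ref{lem:multi} with $\kappa=0$. The
second bound follows as in Theorem~\ref{th:outer}.

By~\cite[Theorem 10]{FN17}, zero forcing achieves $d'_j=1$ for all $j$. For
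each $i$, zero forcing with product superposition achieves $d_i=1-1/T$ together
with $d'_j=1/T$ for all $j$. Given a tuple that satisfies~\eqref{eq:hyb} with
$\gamma=0$, use the second scheme for user $i$ during a fraction $d_i/(1-1/T)$
of the time. Use the first scheme for the remaining time. Each dynamic user
obtains $d_i$, and each static user obtains $1-\sum_id_i\ge d'_j$.
\end{IEEEproof}

\begin{remark}
For nested blocks, Theorem~\ref{th:hybrid} gives $\ds=m'$. The outer bound
of~\cite[Theorem 11]{FN17} allows $m'+1/(m'+1)$.
\end{remark}

\begin{remark}
If $\G$ is known in advance, the constant $1+\gamma$ is attained for every $T$,
$T'$ and $\Delta$. Consider a pair of slots on which static user $j$ has
channels $\g_-$ and $\g_+$. Choose unit vectors $\mathbf b_-\perp\g_+$ and
$\mathbf b_+\perp\g_-$, and send $[\mathbf u,v\mathbf u]$ with
$\mathbf u=u_-\mathbf b_-+(u_+/v)\mathbf b_+$. Take $u_\pm$ Gaussian and $v$
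uniform on $1\le|v|\le2$. The static user receives known multiples of $u_-$ and
$u_+$, and the dynamic user finds $v$ as a ratio. Every pair has excess one,
and the proof of Lemma~\ref{lem:count} applies unchanged.
\end{remark}

\begin{remark}\label{rem:KT}
If~\cite{KT} is used in place of~\cite{OAI}, then $\kappa=3T/7$, and the same
proofs give the bounds with $1+\gamma+3/7$ in place of $1+\gamma$. For nested
blocks, hybrid CSIT and $m'=1$, this alone lowers the sum bound of~\cite{FN17}
from $3/2$ to $10/7$.
\end{remark}

\section{Conclusion}

The gain available from the timing of the fading blocks is controlled by the
single number $\gamma$. For nested blocks, the schemes of Fadel and Nosratinia
achieve the whole degrees of freedom region, with no CSIT and with CSIT for the
static users only. For unaligned blocks with $T'\ge3T/2$ and no CSIT, the sum
degrees of freedom are within $2/T'$ of $1+\gamma$.

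Some questions remain open. We have not determined the exact cost of training
the dynamic users when $\gamma>0$. We have no matching scheme for $T<T'<3T/2$,
and no improvement on $4/3$ when $T'=T$ and $\gamma\ge1/3$. Delayed CSIT for
the dynamic users is not treated, because it destroys the independence used
in~\eqref{eq:tele}.

\appendices
\section{Proof of Theorem~\ref{th:block}}\label{app:block}

Identify $\C^T$ with $\R^{2T}$. Let $S\sim\mathcal N(0,\frac12)$ and
$Z\sim\mathcal N(0,\frac12\mathbf I_{2T})$ be independent. We first
put~\eqref{eq:kak} in a weighted form. We then convert it to an entropy
inequality by the variational method familiar from Brascamp--Lieb
inequalities~\cite{CC}.

\emph{Step 1: a weighted maximal inequality.} For a bounded continuous $F\ge0$
on $\R\times\R^{2T}$, define
\[
\Phi(b)=\sup_{a\in\R^{2T}}\E\,F(S,\,a+Sb+Z),\qquad b\in\R^{2T}.
\]
This function is bounded and lower semicontinuous. We claim that
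\begin{equation}\label{eq:weight}
\int\Phi(b)^p\,(1+|b|^2)^{-\kappa-\epsilon}\,db\le C\int F^p .
\end{equation}
The maxima of the density of $(S,Z)$ over the unit lattice cubes have a finite
sum. Hence
\[
\Phi(b)\le C\sup_{s_0,a}\int_{[0,1]^{2T+1}}F(s_0+s,\,a+sb+z)\,ds\,dz .
\]
For $L\ge2\sqrt{2T}$, put $\delta=\sqrt{2T}/L$ and $F_L(s,y)=F(s,Ly)$. The last
integral is the average of $F_L$ over the set
\[
\big\{\big(s_0+s,\ (a+sb+z)/L\big):(s,z)\in[0,1]^{2T+1}\big\},
\]
which has volume $L^{-2T}$.

Let $\omega(x)=(1,x)/|(1,x)|$. If $|b|\le L$, this set lies within distance
$\delta$ of a segment of length at most $\sqrt2$ and direction $\omega(b/L)$.
It is therefore covered by two $\delta$-tubes in that direction, each of volume
at most $CL^{-2T}$. It follows that
$\Phi(b)\le C\,\mathcal K_\delta F_L(\omega(b/L))$.

The map $\omega$ is bi-Lipschitz on the unit ball. By~\eqref{eq:kak},
\[
\int_{|b|\le L}\Phi^p\le CL^{2T}\int_{S^{2T}}(\mathcal K_\delta F_L)^p
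\le CL^{2T}L^{2\kappa+\epsilon}\int F_L^p=CL^{2\kappa+\epsilon}\int F^p .
\]
On $L/2<|b|\le L$ the weight in~\eqref{eq:weight} is at most
$CL^{-2\kappa-2\epsilon}$. Summing over the first ball and the dyadic shells
around it proves~\eqref{eq:weight}.

\emph{Step 2: passage to entropy.} Let $A,B\in\R^{2T}$ be square integrable and
jointly independent of $(S,Z)$. Assume for now that $B$ has a bounded density.
Put $Y=A+SB+Z$. The density $f$ of $(S,Y)$ is positive, bounded and continuous.
Take $F=f^{1/p}$, so that $\int F^p=1$. Jensen's inequality, conditionally on
$(A,B)$, gives
\[
-h(S,Y)=p\,\E\log F(S,Y)\le p\,\E\log\Phi(B).
\]
Let $w$ be the integrand on the left of~\eqref{eq:weight}. Nonnegativity of
relative entropy gives $h(B)\le-\E\log w(B)+\log\int w$. Combining the two
inequalities and using Jensen's inequality again,
\begin{equation}\label{eq:hB}
h(B)\le h(Y\mid S)+(\kappa+\epsilon)\log(1+\E|B|^2)+C,
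\end{equation}
where $h(S)$ has been absorbed into $C$.

\emph{Step 3: removing the density assumption.} For general $B$,
apply~\eqref{eq:hB} to $B+Z'$, where $Z'$ is an independent copy of $Z$. Given
$S$, the total noise $SZ'+Z$ has the law of $\sqrt{1+S^2}\,Z$. Increasing
Gaussian noise cannot increase mutual information, so
\[
h(A+SB+SZ'+Z\mid S)\le h(A+SB+Z\mid S)+T\,\E\log(1+S^2).
\]
Also $\E|B+Z'|^2=\E|B|^2+T$. Hence
\begin{equation}\label{eq:real}
h(B+Z)\le h(A+SB+Z\mid S)+(\kappa+\epsilon)\log(1+\E|B|^2)+C,
\end{equation}
with $C$ independent of the law of $(A,B)$.

\emph{Step 4: the channel.} Condition on a value of $U$, which fixes $\g$. Put
$\hat\g=\g/\|\g\|$ and $B=\hat\g^\dagger\X$, so that $|B|\le\|\X\|_F$. Then
\begin{equation}\label{eq:scale}
h(\g^\dagger\X+\z)=h(\|\g\|B+Z)\le h(B+Z)+T\log(1+\|\g\|^2).
\end{equation}
For $\|\g\|\le1$ this is again the monotonicity of mutual information. For
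$\|\g\|>1$ it follows from $h(\|\g\|B+Z)\le h(\|\g\|B+\|\g\|Z)$.

Write $\h=S\hat\g+\h_0$ with $S=\operatorname{Re}(\hat\g^\dagger\h)$. Then
$S\sim\mathcal N(0,\frac12)$, and $S$, $\h_0$ and $\X$ are independent.
Moreover $\h^\dagger\X=A+SB$ with $A=\h_0^\dagger\X$. Apply~\eqref{eq:real}
conditionally on $\h_0$, which does not change the law of $B$, and combine it
with~\eqref{eq:scale}. Average over $\h_0$ and $U$, using the concavity of the
logarithm and $\E\|\g\|^2=N_t$. This gives~\eqref{eq:block}.
\hfill$\blacksquare$

\section{The Outer Bound Implies a Kakeya Theorem}

Call a compact set $\mathcal S\subset\C^{1+\ell}$ a \emph{complex Kakeya set}
if, for every $b$ in the unit ball of $\C^\ell$, there is $a(b)\in\C^\ell$ such
that $(\tau,a(b)+\tau b)\in\mathcal S$ for all complex $|\tau|\le1$. The
following reduction uses no Kakeya estimate.

\begin{theorem}\label{th:nec}
Suppose that $\ds\le1$ for the channel~\eqref{eq:model} with no CSIT, $m=m'=1$,
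$N_t=2$, $\Delta=0$ and $T'=2T$, for every $T$. Then for every $\ell$, every
complex Kakeya set in $\C^{1+\ell}$ has upper Minkowski dimension $2\ell+2$.
\end{theorem}
\begin{IEEEproof}
Suppose not. Then there are a complex Kakeya set $\mathcal S$ and $0<\eta\le1$
such that the $\delta$-neighborhood $\mathcal S_\delta$ has volume at most
$\delta^\eta$ for all small $\delta$. By compactness, we may choose $a(\cdot)$
bounded and Borel measurable.

Let $T=r\ell+2$, and use a frame of two static blocks. For $i=1,\dots,r$, let
the row vectors $B_i,W_i,V_i$ be independent and uniform on the unit ball of
$\C^\ell$. In the first static block, each of the two dynamic blocks starts
with the pilot $\mathbf I_2$. They continue, respectively, with the matrices
\[
\begin{bmatrix}B_i+W_i\\ a(B_i)+V_i\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}W_i\\ a(B_i)+V_i\end{bmatrix},\qquad i=1,\dots,r.
\]
The second static block is the double block of Theorem~\ref{th:inner}(a). Its
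multipliers $v_1,\dots,v_{T-2}$ are the entries of $V_1,\dots,V_r$, and
$v_{T-1}=1$. The whole input is scaled by $c\sqrt\rho$, where $c$ does not
depend on $r$.

We first show that the dynamic user learns a positive fraction of each $V_i$.
Write its two channel rows in the first static block as $c_1(1,\tau_1)$ and
$c_2(1,\tau_2)$, and put $\tau=1/(\tau_1-\tau_2)$. Divide the two noiseless
outputs by $c_1$ and $c_2$, subtract, and multiply by $\tau$. The result is
\[
\xi_i=V_i+a(B_i)+\tau B_i .
\]
Thus $(\tau,\xi_i-V_i)\in\mathcal S$ whenever $|\tau|\le1$.

The same computation with the noisy pilots and outputs gives estimates
$(\hat\tau,\hat\xi_i)$ whose errors are $O(\rho^{-1/2})$ in probability. Take
$\delta=L\rho^{-1/2}$ with $L$ large and fixed. The event
\[
\mathcal E=\big\{\tfrac12\le|\hat\tau|\le1,\
(\hat\tau,\hat\xi_i-V_i)\in\mathcal S_\delta\big\}
\]
then has probability at least some $\pi_0>0$ for all large $\rho$, where
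$\pi_0$ does not depend on $r$.

The noisy pilots are i.i.d.\ Gaussian, so $\hat\tau$ has the same law as
$\tau$. Its density is bounded on $\frac12\le|\tau|\le1$. The density of $V_i$
is also bounded. Under the product of the laws of $V_i$ and
$(\hat\tau,\hat\xi_i)$, the event $\mathcal E$ therefore has probability at
most $C\operatorname{vol}(\mathcal S_\delta)\le C\delta^\eta$.
By~\eqref{eq:dp} and the independence of the $V_i$, the dynamic output $Y$
satisfies
\[
I(V_1,\dots,V_r;Y)\ge\sum_iI(V_i;Y)\ge r\eta'\log\rho-O(1),
\qquad\eta'=\pi_0\eta/2<\ell .
\]

Now use independent random codebooks across frames for $(V_i)$, $(B_i)$,
$(W_i)$, $(\mathbf D,\alpha)$ and the matrix $\mathbf V$ of~\eqref{eq:E}. Each
user decodes successively.
\begin{itemize}
\item The dynamic user decodes the codeword $(V_i)$, which carries $r\eta'$
degrees of freedom per frame. It then knows the multipliers and decodes
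$\mathbf V$.
\item The static user decodes $(V_i)$ and $(\mathbf D,\alpha)$ from the double
block, which is possible because $\eta'<\ell$. It decodes $(B_i)$ from the
difference of its two outputs in the first static block. It then knows
$a(B_i)+V_i$ exactly and decodes $(W_i)$.
\end{itemize}
Apart from the first step of the dynamic user, every step is a rational
recovery given the codewords already decoded. The mutual information estimate
in the proof of Lemma~\ref{lem:count} therefore applies to each of them.

The degrees of freedom per frame of $4T$ slots add up to
\[
2r\ell+(2T-1)+r\eta'=4T-5+r\eta' .
\]
For $r>5/\eta'$ this gives $\ds>1$, a contradiction.
\end{IEEEproof}

\begin{remark}\label{rem:old}
The first static block contains pilots, so the static user needs CSIR only for
the two symbols in $\mathbf D$. The same proof, with $r>7/\eta'$, shows that
the bound stated in~\cite[Theorem 3]{FN16} for users without CSIR also implies
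the conclusion of Theorem~\ref{th:nec}.
\end{remark}

\end{document}
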